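\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf\textsf{Angular Momentum and the Maximal Entropy of\\[4pt] AdS-Kerr Black Holes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\textsf{ABSTRACT}}
\medskip

At fixed physical mass $E$, rotation lowers the horizon area of an AdS-Kerr black hole. We show that the same loss of area is forced on black holes that are neither stationary nor symmetric. For maximal initial data close to AdS-Schwarzschild, obeying the dominant energy condition and bounded by a minimal surface, the horizon area is at most that of the AdS-Kerr black hole with the same $E$ and the same total angular momentum $J$. Equality holds only for AdS-Kerr. This is a sharp local AdS Penrose inequality with angular momentum, in which $J$ may be carried by matter or by gravitational waves. We also prove, with no smallness assumption, that a stable axisymmetric apparent horizon cannot have more angular momentum than the extremal AdS-Kerr horizon of equal area.

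\section*{\large\textsf{1. Rotation, Horizon Area and Physical Mass}}

We set Newton's constant and the AdS length to one. In a frame that does not rotate at infinity, the AdS-Kerr metric is
\begin{equation}\label{kerr}
-N_0^2\,\dd T^2+\rho^2\Big(\frac{\dd\hat r^2}{\Delta_r}+\frac{\dd\theta^2}{\Delta_\theta}\Big)+\frac{\Upsilon\sin^2\theta}{\Xi^2\rho^2}\,(\dd\phi-\omega\,\dd T)^2 ,
\end{equation}
where
\begin{gather*}
\rho^2=\hat r^2+a^2\cos^2\theta,\qquad \Delta_\theta=1-a^2\cos^2\theta,\qquad \Xi=1-a^2,\\
\Delta_r=(\hat r^2+a^2)(1+\hat r^2)-2M\hat r,\qquad \Upsilon=\Xi\rho^2(\hat r^2+a^2)+2M\hat r a^2\sin^2\theta,\\
N_0^2=\rho^2\Delta_r\Delta_\theta/\Upsilon,\qquad \omega=2Ma\hat r\Delta_\theta/\Upsilon .
\end{gather*}
The event horizon lies at the largest root $\hat r_h$ of $\Delta_r$, where $\omega$ takes a constant value $\Omega$. The physical mass and angular momentum are $E=M/\Xi^2$ and $J=aE$ \cite{HT,GPP}.

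McInnes and Ong \cite{MO} pointed out that the horizon area $A$ decreases with $a$ if one fixes $E$ rather than $M$. They proved this for $\hat r_h\leqslant1$ and gave numerical evidence for larger black holes. Within the family (\ref{kerr}), the general case follows from the mass formula of \cite{CCK}. Write $A=4\pi r_*^2$, so that $r_*^2=(\hat r_h^2+a^2)/\Xi$ and $E=r_*^2(1+r_*^2)/2\hat r_h$. Eliminating $\hat r_h$ gives $E=E_K(A,J)$, where
\begin{equation}\label{EK}
E_K(A,J)^2=\frac{r_*^2}{4}(1+r_*^2)^2+J^2\Big(1+\frac1{r_*^2}\Big).
\end{equation}
This is convex in $r_*^2$, and at fixed $J$
\begin{equation}\label{slope}
\frac{\partial E_K^2}{\partial r_*^2}=\frac{(1+r_*^2)(1+3r_*^2)}4-\frac{J^2}{r_*^4}=\frac{(1+r_*^2)\,\Delta_r'(\hat r_h)}{4\,\Xi\,\hat r_h}\geqslant0,
\end{equation}
with equality exactly at extremality. The AdS-Kerr area $A_K(E,J)$ is thus the largest solution of $E_K(A,J)=E$, and it decreases strictly with $|J|$.

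This only compares one AdS-Kerr black hole with another. The Second Law suggests much more. If a distorted black hole, surrounded by matter and radiation, is to settle down to AdS-Kerr with $E$ and $J$ conserved, then its \emph{initial} area should already obey $A\leqslant A_K(E,J)$. This bound follows from
\begin{equation}\label{main}
E\geqslant E_K(A,J),
\end{equation}
which is the AdS Penrose inequality with angular momentum.

The results known to us in four-dimensional AdS omit the $J^2$ term in (\ref{EK}). Ambrozio \cite{Amb} proved $E\geqslant E_K(A,0)$ for metrics close to AdS-Schwarzschild, and Khuri and Kopi\'nski \cite{KK} treated a class of perturbations with extrinsic curvature. Recent preprints \cite{OA1} give this non-rotating inequality without any smallness assumption. A companion preprint \cite{OA2} includes rotation, but for axisymmetric data with zero cosmological constant. We do not use these results.

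Our main result is that \emph{(\ref{main}) holds near every AdS-Schwarzschild black hole, with no symmetry assumed, and is saturated only by AdS-Kerr}. The precise statement is in Section 2. The proof combines two existing ideas: the foliation by spheres of constant mean curvature \cite{NT,Amb}, and the link between local Penrose inequalities and the second variation of $E-\Omega J$ at fixed area \cite{HW}. The new work is to control the full nonlinear remainder about a rotating background, including at the horizon and at infinity.

McInnes and Ong also conjectured that AdS-Kerr black holes cannot be over-spun. This has been confirmed for test particles \cite{GL} and test fields \cite{NQV} falling into an extremal black hole. Our second result is a nonlinear counterpart: every stable axisymmetric apparent horizon obeys the inequality in (\ref{slope}). The corresponding bound is known for zero \cite{DR,JRD} and positive \cite{GRS,BK} cosmological constant. In AdS it is known for the exact solutions and for degenerate horizons \cite{Hen}, but we know of no earlier proof for dynamical horizons.

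\section*{\large\textsf{2. Black Holes Close to AdS-Schwarzschild}}

Fix $r_*>0$, and put $m_*=r_*(1+r_*^2)/2$ and $f=1+r^2-2m_*/r$. The coordinate $y=\int_r^\infty\dd r/(r\sqrt f)$ runs from $0$ at infinity to a finite value $\ell$ at $r=r_*$. The function $z(y)=1/r$ is smooth on $[0,\ell]$, with
\[
\dot z=\sqrt f/r,\qquad \ddot z=z-3m_*z^2 .
\]
Thus $z$ has a simple zero at $0$, and $\dot z$ has a simple zero at $\ell$. Let $\sigma$ be the unit round metric. In Sections 2 and 3, $\nabla$, $\Delta$ and $\dv$ refer to $\sigma$, and $\langle\cdot\rangle$ is the average over $S^2$.

We consider initial data on $(0,\ell]\times S^2$ of the form
\begin{equation}\label{data}
g=z^{-2}(\dd y^2+\sigma+y^3h),\qquad k=y\,p,
\end{equation}
where $h$ and $p$ are smooth symmetric tensors on the compact cylinder $[0,\ell]\times S^2$. This is the usual $r^{-3}$ fall-off, and $h=p=0$ is AdS-Schwarzschild. The standard charges \cite{HT,CH} are
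\begin{gather*}
E=\langle\mathfrak m\rangle,\qquad \mathfrak m=m_*+\tfrac14\big(3\tr_\sigma h+2h_{yy}\big)\big|_{y=0},\\
J_i=\frac1{8\pi}\lim_{y\to0}\oint k(\eta_i,\nu)\,\dd A,
\end{gather*}
where $\nu$ is the outward unit normal and the $\eta_i$ generate rotations. We rotate the chart so that $(J_i)=(0,0,J)$. We call the data \emph{admissible} if:
\begin{itemize}
\item $\tr_gk=0$, and the dominant energy condition $\mu\geqslant|j|$ holds, where $\mu=\frac12(R_g+6-|k|^2)$ and $j=\dv_gk$;
\item the boundary $y=\ell$ is minimal and has area $A=4\pi r_*^2$;
\item $\mathfrak m$ has no $l=1$ spherical harmonics.
\end{itemize}
The $l\leqslant1$ moments of $\mathfrak m$ form a Lorentz vector under hyperbolic isometries \cite{CH}, so the last condition just places the origin at the centre of mass. We can now state the main result.

\medskip\noindent
\textbf{(I)} \emph{For every $r_*>0$ there are an integer $K$ and a number $\varepsilon_0>0$ such that all admissible data with $\|h\|_{C^K}+\|p\|_{C^K}<\varepsilon_0$ satisfy}
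\[
E^2\;\geqslant\;\frac{A}{16\pi}\Big(1+\frac A{4\pi}\Big)^2+J^2\Big(1+\frac{4\pi}A\Big).
\]
\emph{Equality is attained by the exterior constant-$T$ slices of slowly rotating AdS-Kerr black holes, and only by data isometric to these.}
\medskip

It is enough to prove this in a $C^\infty$ neighbourhood of $h=p=0$. We write $\cO(y^i)$ for $y^i$ times a field that is smooth on the compact cylinder \emph{and tends to zero in $C^\infty$ with $(h,p)$}. Similarly, $\varepsilon$ denotes any bound tending to zero with $(h,p)$, while $c$ and $C$ are positive constants depending only on $r_*$.

\paragraph{A foliation.} We first construct coordinates $(t,x)$ on the cylinder, agreeing with the old ones at infinity, in which
\begin{equation}\label{gauge}
g=r^2\bar g,\qquad \bar g=U^2\dd t^2+w\,\sigma_{ab}(\dd x^a+B^a\dd t)(\dd x^b+B^b\dd t).
\end{equation}
From here on $r=1/z(t)$, and we write
\[
U=e^{-\chi}\sqrt{f/F},\qquad F=1+r^2-2m(r)/r .
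\]
The coordinates will have the following properties.
\begin{enumerate}
\item[(a)] Each sphere $\Sigma_t$ of constant $t$ has area $4\pi r^2$ and constant mean curvature $H=2\sqrt F/r$. It is a graph $y=t+t^2\zeta$, with $\zeta=\cO(1)$ and $\zeta|_{t=\ell}=0$.
\item[(b)] On each sphere, $B$ is $L^2(\sigma)$-orthogonal to the conformal Killing fields.
\item[(c)] $w-1$ and $\chi$ are $\cO(t)$, while $B$ and $w-1-2\chi$ are $\cO(t^2)$.
\item[(d)] $m-m_*=\dot z^2\,\cO(1)$, and $m\to E$ as $r\to\infty$.
\end{enumerate}

Extend $h$ slightly past $y=\ell$ by a continuous linear extension operator. When $h=0$, a graph $y=Y(x)$ has mean curvature
\[
z(Y)\dv\frac{\nabla Y}{\sqrt{1+|\nabla Y|^2}}+\frac{2\dot z(Y)}{\sqrt{1+|\nabla Y|^2}} .
\]
Take $Y=t+t^2\zeta$. The tensor $h$ enters the mean curvature only through $y^3h$ and $z\,\partial(y^3h)$, and its leading contribution is $-t^3(\frac32\tr_\sigma h+h_{yy})$. Hence $\Psi=t^{-3}\big(H-2\dot z(t)\big)$ is smooth in $t$, $x$ and the 2-jet of $\zeta$, down to $t=0$, and
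\begin{equation}\label{Psi}
\Psi|_{t=0}=(\Delta+2)\zeta-2(\mathfrak m-m_*).
\end{equation}
At $h=0$, $\zeta=0$, we have $\Psi=0$, and the linearization of $\Psi$ in $\zeta$ is $(z/t)(\Delta+2-6m_*z)$.

Let $\Pi_1$ be the projection onto $l=1$. By (\ref{Psi}) and our choice of origin, $\Pi_1\Psi$ vanishes at $t=0$ for every $\zeta$. The equation
\[
(1-\Pi_1)\Psi+t^{-1}\Pi_1\Psi-\gamma=0,
\]
for a constant $\gamma$ and a function $\zeta\in C^{2,\alpha}(S^2)$ of zero mean, is therefore smooth in $t\in[0,\ell]$. Its linearization at the trivial solution acts as
\[
-1\ \text{ on }\gamma,\qquad -6m_*z^2/t^2\ \text{ on }l=1,\qquad (z/t)\big(2-l(l+1)-6m_*z\big)\ \text{ on }l\geqslant2 .
\]
This is an isomorphism onto $C^\alpha$, uniformly in $t$. The implicit function theorem and elliptic regularity give a unique small solution, with $\zeta=\cO(1)$. At $t=\ell$ the solution is zero, because the boundary is minimal. Since $\partial_tY=1+\cO(t)$, the graphs foliate the cylinder.

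Next we relabel the leaves by area. The function $Z(t)=(4\pi/|\Sigma_t|)^{1/2}$ equals $z+\cO(t^2)$. The conditions on the boundary give $Z(\ell)=z(\ell)$ and $\dot Z(\ell)=0$, so $Z-z=(\ell-t)^2\cO(t^2)$. Now $\sqrt{z(\ell)-z(t)}$ is a smooth coordinate on $[0,\ell]$. The equation $z(\tilde t)=Z(t)$ thus defines a smooth parameter $\tilde t=t+(\ell-t)\cO(t^2)$, which we rename $t$. This gives (a), with $F$ defined by $H$.

The difference $H-2\dot z$ is $\cO(t^3)$ and vanishes at $\ell$. Hence $F=f\,(1+\cO(t^3))$, which is the first part of (d). The area condition forces $\langle\zeta\rangle=0$ at $t=0$. Averaging (\ref{Psi}) then gives $\Psi|_{t=0}=-2(E-m_*)$, and since $H^2/4=\dot z^2-2(m-m_*)z^3$, this is the second part.

Finally, the metric on $\Sigma_t$ is conformal to $\sigma+\cO(t^3)$, and the shift is $\cO(t^2)$. Uniformization with parameters \cite{AB} gives diffeomorphisms $\mathrm{id}+\cO(t^3)$ of $S^2$ that make these metrics conformal to $\sigma$. A further family $\Phi_t$ of M\"obius maps changes $B$ into $\Phi_t^*B+\Phi_t^{-1}\dot\Phi_t$. We obtain (b) by solving the ordinary differential equation $\Phi_t^{-1}\dot\Phi_t=-\Pi(\Phi_t^*B)$ with $\Phi_0=\mathrm{id}$, where $\Pi$ projects onto the conformal Killing fields. Again $\Phi_t=\mathrm{id}+\cO(t^3)$. From $z(t)/z(Y)=1-t\zeta+\cO(t^2)$ and $\partial_tY=1+2t\zeta+\cO(t^2)$ we read off
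\[
w=1-2t\zeta+\cO(t^2),\qquad U=1+t\zeta+\cO(t^2),
\]
and (c) follows.

\paragraph{The constraints.} The metric is now described by $X=(w,\chi,B,m)$. Let $u=U/\sqrt f=1/|\dd r|_g$, and let a prime denote $\partial_r$. The statement that the leaves have mean curvature $2\sqrt F/r$ reads
\begin{equation}\label{G}
\mathcal G(X):=(r^2w)'+\dot z^{-1}\dv(wB)-2rwe^{-\chi}=0 .
\end{equation}
The area condition and the average of (\ref{G}) give
\begin{equation}\label{means}
\langle w\rangle=\langle we^{-\chi}\rangle=1 .
\end{equation}
For any foliation, the Gauss equation and the variation of mean curvature give
\begin{equation}\label{Gauss}
\tfrac12R_g=K_\Sigma-u^{-1}\Delta_\Sigma u-\nu(H)-\tfrac34H^2-\tfrac12|\mathrm{II}^\circ|^2,
\end{equation}
where $K_\Sigma$ is the Gaussian curvature and $\mathrm{II}^\circ$ is the trace-free second fundamental form. Let $\mathsf DB$ be the trace-free part of $\nabla_{(a}B_{b)}$. Substituting (\ref{gauge}), we find $\frac12r^2w(R_g+6)=\mathcal C(X)$, where
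\begin{align}
\mathcal C&=\Delta\big(\chi-\tfrac12\log w\big)+\mathcal V,\label{C}\\
\mathcal V&=1-|\nabla\chi|^2+we^\chi\Big(2-\frac{6m}r+2m'\Big)-w\Big(3-\frac{6m}r\Big)-\frac{w|\mathsf DB|^2}{2U^2}.\nonumber
\end{align}
We collect the variables that will occur into
\[
\xi=\big(w-1,\ \nabla w,\ \chi,\ \nabla\chi,\ B,\ \nabla B,\ m',\ q\big),\qquad q=\frac{m-m_*}{r-r_*}.
\]
Both $m/r$ and $F/f=1-2q(r-r_*)/(rf)$ are affine in $q$ with bounded coefficients. So $\mathcal V$ is a smooth function of small $\xi$, with derivatives bounded uniformly on $r_*\leqslant r<\infty$, and
\begin{equation}\label{lin}
\mathcal V=-(w-1)+(2-6m_*/r)\chi+2m'+O(|\xi|^2).
\end{equation}
By (d), $m'=\cO(t^2)$ and $q=\cO(t)$. With (c) and (\ref{lin}) this gives $\mathcal C=\cO(t^2)$. Therefore
\begin{equation}\label{decay}
|\xi|\leqslant\varepsilon/r,\qquad |k|\leqslant\varepsilon/r^3,\qquad 0\leqslant\mu\leqslant\varepsilon/r^4 .
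\end{equation}

\paragraph{The comparison black hole.} Take the AdS-Kerr black hole with the same $A$ and $J$ as our data. Its mass is $E_0=E_K(A,J)$, and $a=J/E_0$ is small. In coordinates that co-rotate with the horizon, its constant-$T$ slice has lapse $N_0$, and its shift and extrinsic curvature are
\[
\beta=(\Omega-\omega)\,\partial_\phi,\qquad k_0=\frac{\mathcal L_\beta g_0}{2N_0}.
\]
This fixes our sign convention for $k$. The slice is maximal and vacuum, and its boundary is minimal.

To put it in the form (\ref{data}), use the radial coordinate $r_*+\hat r-\hat r_h$ near the horizon. There the metric is smooth in $\sqrt{\hat r-\hat r_h}$, and $N_0$ and $\Omega-\omega$ vanish to first and second order in this variable. Near infinity use the coordinates $(\tilde r,\tilde\theta)$ of \cite{HT}, defined by
\[
\tilde r\cos\tilde\theta=\hat r\cos\theta,\qquad \Xi\,\tilde r^2\sin^2\tilde\theta=(\hat r^2+a^2)\sin^2\theta .
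\]
They bring the $M=0$ metric to the static form of AdS, and $M$ contributes smooth terms of relative order $\tilde r^{-3}$. Both charts reduce to the Schwarzschild chart at $a=0$, so they can be joined with a cutoff. The resulting $h_0$ and $p_0$ are smooth in $a$ and vanish at $a=0$, and
\[
N_0=(\dot z/z)(y)\,\big(1+\cO(y^3)\big),\qquad \beta=\dot z(y)^2\,\cO(1).
\]
Axial and equatorial symmetry make these data admissible, so the foliation above applies to them. Call the resulting fields $X_0$ and $\xi_0$. By uniqueness the leaves are axisymmetric, so $\beta$ is tangent to them.

We will use two weights built from this background,
\[
n=N_0u_0,\qquad \lambda=\nu_0(N_0)-\tfrac12N_0H_0 .
\]
On the leaf $y=Y$, the vector $\nu_0/z(Y)$ is $-(1+\cO(t^3))\partial_y$ plus an angular part $\cO(t^2)$. Also $H_0=2\dot z(Y)+\cO(t^3)$. It follows that
\[
\nu_0(N_0)=(\dot z^2/z-\ddot z)(Y)+\cO(t^2),\qquad \tfrac12N_0H_0=(\dot z^2/z)(Y)+\cO(t^2).
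\]
On the horizon $\lambda$ is the surface gravity, which is constant. Using also $Y-t=(\ell-t)\cO(t^2)$, we obtain
\begin{equation}\label{weights}
n=1+\cO(t),\quad \lambda=-\frac1r+\frac{3m_*}{r^2}+\cO(t^2),\quad \nabla\lambda=\dot z\,\cO(t^2),\quad \beta=\dot z^2\,\cO(1).
\end{equation}

\section*{\large\textsf{3. The Penrose Inequality with Angular Momentum}}

We now prove (I). Identify the given data with the AdS-Kerr slice through the coordinates $(t,x)$, and regard $n$, $\lambda$ and $\beta$ as fixed. Let $\delta$ denote the \emph{finite} difference between the two, so that $\delta X=X-X_0$. Let $\|\cdot\|$ be the norm of $L^2(\dd r\,\dd\sigma)$ on $r>r_*$. By (\ref{decay}), $\|\delta\xi\|$ is finite.

\paragraph{An exact identity.} For any $X$ put $N=n/u$ and $\hat k=\mathcal L_\beta g/2N$, and define
\begin{equation}\label{I}
\mathcal I(X)=n\,\mathcal C+\lambda\,\mathcal G+\tfrac12nr^2w|\hat k|^2 .
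\end{equation}
Note that $N\,\dd V=nr^2w\,\dd r\,\dd\sigma$. For our data, write $s=k-\hat k$. Since $\mathcal G=0$, completing the square gives
\[
\mathcal I\,\dd r\,\dd\sigma=\Big[N\mu-j(\beta)+\tfrac12N|s|^2+\dv_g\big(k(\beta,\cdot)\big)\Big]\dd V .
\]
The shift $\beta$ vanishes on the horizon and equals $\Omega\,\partial_\phi$ at infinity, so the last term integrates to $8\pi\Omega J$. The same is true for AdS-Kerr, where the other terms vanish. Subtracting,
\begin{equation}\label{M}
\iint\delta\mathcal I\,\dd\sigma\,\dd r=\mathcal M:=\int\Big[N\mu-j(\beta)+\tfrac12N|s|^2\Big]\dd V .
\end{equation}
We have $N=nr\dot z/U$, so (\ref{weights}) gives $|\beta|_g\leqslant N/2$ everywhere. The dominant energy condition then yields
\begin{equation}\label{Mpos}
\mathcal M\geqslant c\iint r^2\big(\mu+|s|^2\big)\,\dd\sigma\,\dd r .
\end{equation}

\paragraph{The linear term.} The background $X_0$ is a critical point of $\iint\mathcal I$ under all compactly supported variations of $X$, whether or not they preserve $\mathcal G=0$. To see this, note that for arbitrary $X$ the leaves of (\ref{gauge}) have mean curvature $H+\vartheta$, where $H=2\sqrt F/r$ and $\vartheta=\mathcal G/(ur^2w)$. By (\ref{Gauss}),
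\[
\tfrac12N(R_g+6)\,\dd V=\Big[n\,\mathcal C+\big(\nu(N)-\tfrac12NH+\tfrac14N\vartheta\big)\mathcal G\Big]\dd r\,\dd\sigma-\dv_g(N\vartheta\nu)\,\dd V .
\]
At $X_0$ we have $\mathcal G=0$ and $\tr\hat k=0$, and the coefficient of $\mathcal G$ equals $\lambda$. So $\iint\mathcal I$ has the same first variation there as
\[
\tfrac12\int N\big(R_g+6+|\hat k|^2-(\tr\hat k)^2\big)\,\dd V .
\]
This is the ADM Lagrangian of a stationary metric. It is critical because (\ref{kerr}) solves Einstein's equations.

Consequently, the part of $\iint\delta\mathcal I$ that is linear in $\delta X$ is a boundary term. The only radial derivatives of $X$ in $\mathcal I$ are $w'$ and $m'$, because $\beta$ is tangent to the leaves. The boundary term is therefore
\begin{equation}\label{bdry}
\Big[\int_{S^2}\big(\lambda r^2\,\delta w+2nw_0e^{\chi_0}\,\delta m\big)\dd\sigma\Big]_{r_*}^{\infty}=8\pi(E-E_0).
\end{equation}
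Indeed, at the horizon $\delta m=0$, $\lambda$ is constant and $\langle\delta w\rangle=0$. At infinity the explicit radial part of $\lambda$ in (\ref{weights}) drops out, again because $\langle\delta w\rangle=0$. The rest of $\lambda r^2\delta w$ is $\cO(t)$, and $\delta m\to E-E_0$ by (d).

\paragraph{The remainder.} After integration by parts on $S^2$, $\mathcal I$ becomes the linear expression $\lambda(r^2w)'$ plus
\[
\mathcal H(\xi)=n\mathcal V+(\Delta n)\big(\chi-\tfrac12\log w\big)-\frac{wB\cdot\nabla\lambda}{\dot z}-2r\lambda we^{-\chi}+\tfrac12nr^2w|\hat k|^2 .
\]
In the last term,
\begin{equation}\label{khat}
r|\hat k|=\frac{U}{2n}\,\big|\dot z^{-1}\mathcal L_\beta\bar g\big|_{\bar g}.
\end{equation}
The tensor $\dot z^{-1}\mathcal L_\beta\bar g$ involves only $\bar g$ and its angular derivatives. Its coefficients $\beta/\dot z$, $\nabla\beta/\dot z$ and $\partial_t\beta/\dot z$ are all $\cO(1)$. Hence, by (\ref{weights}), $\mathcal H$ differs from
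\[
\mathcal H_*=\mathcal V+(2-6m_*/r)\,we^{-\chi}
\]
by a function whose second derivatives in $\xi$ are at most $\varepsilon$. This bound is uniform up to the horizon and out to infinity.

The segment from $\xi_0$ to $\xi$ lies within $\varepsilon$ of zero. By Taylor's theorem, $\mathcal H(\xi)-\mathcal H(\xi_0)-\mathcal H_\xi(\xi_0)\delta\xi$ therefore differs by at most $\varepsilon|\delta\xi|^2$ from the quadratic part of $\mathcal H_*$ at zero, which is
\[
-|\nabla\delta\chi|^2+\Big(2-\frac{6m_*}r\Big)(\delta\chi)^2-\tfrac12|\mathsf D\delta B|^2+2(\delta w+\delta\chi)\,\delta m'-\frac{6\,\delta\chi\,\delta m}r .
\]
From (\ref{means}),
\begin{equation}\label{zero}
\langle\delta w\rangle=0,\qquad |\langle\delta\chi\rangle|\leqslant\varepsilon\langle|\delta\xi|\rangle .
\end{equation}
Since $|\delta m|/r\leqslant|\delta q|$, the last two terms and the $l=0$ part of $\delta\chi$ contribute at most $\varepsilon\|\delta\xi\|^2$ to the integral. The $l=1$ part contributes a non-positive amount. For $l\geqslant2$ we use $l(l+1)\geqslant6$. Finally, $\mathsf D$ is elliptic and its kernel consists of the conformal Killing fields, so by (b) $\mathsf D\delta B$ controls $\delta B$ in $H^1(S^2)$. Combining this with (\ref{M}) and (\ref{bdry}), we arrive at
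\begin{equation}\label{almost}
8\pi(E-E_0)\geqslant\mathcal M+c\,\mathcal Q-\varepsilon\|\delta\xi\|^2,
\end{equation}
where
\[
\mathcal Q=\|\nabla\delta\chi_{l\geqslant2}\|^2+\|\delta B\|^2+\|\nabla\delta B\|^2 .
\]

\paragraph{Absorbing the error.} The quantity $\mathcal Q$ contains only some components of $\delta\xi$. The constraints control the others.

Both sets of data satisfy $\mathcal C=r^2w(\mu+\frac12|k|^2)$. By (\ref{khat}), $r\sqrt w\,|\hat k|$ is a uniformly Lipschitz function of $\xi$, and at $\xi_0$ it equals $r\sqrt{w_0}\,|k_0|$. Factoring the difference of squares and using (\ref{decay}), we get
\[
\big|\delta(r^2w|k|^2)\big|\leqslant\varepsilon r^{-2}\big(|\delta\xi|+r|s|\big).
\]
Put $v=\frac12\delta\log w$, so that $|\delta w-2v|\leqslant\varepsilon|\delta w|/r$. Subtracting the two constraints, and using (\ref{lin}) and (\ref{decay}), gives
\begin{equation}\label{diff}
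(\Delta+2)(\delta\chi-v)-\frac{6m_*}r\,\delta\chi+2\,\delta m'=\frac Sr,\qquad |S|\leqslant Cr^3\mu+\varepsilon\big(|\delta\xi|+r|s|\big).
\end{equation}
Since $r^4\mu\leqslant\varepsilon$, we have $(r^3\mu)^2\leqslant\varepsilon r^2\mu$. By (\ref{Mpos}),
\[
\|S\|^2\leqslant\varepsilon\big(\mathcal M+\|\delta\xi\|^2\big).
\]
Call a quantity \emph{controlled} if its squared norm is at most $C\mathcal Q+\varepsilon(\mathcal M+\|\delta\xi\|^2)$. We take the components of $\delta\xi$ in turn.
\begin{enumerate}
\item The $l=1$ part of (\ref{diff}) is $-6m_*\Pi_1\delta\chi=\Pi_1S$. Together with (\ref{zero}) and the definition of $\mathcal Q$, this controls $\delta\chi$ and $\nabla\delta\chi$.
\item Equation (\ref{G}) can be written $rw'=2w(e^{-\chi}-1)-\dv(wB)/\sqrt f$. The ratio $(r-r_*)/(r\sqrt f)$ is bounded, so
\[
(r-r_*)|\delta w'|\leqslant C\big(|\delta\chi|+|\delta B|+|\nabla\delta B|\big)+\varepsilon|\delta\xi| .
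\]
Hardy's inequality $\|\delta w\|\leqslant2\|(r-r_*)\delta w'\|$ applies, because $(r-r_*)(\delta w)^2$ vanishes at both ends. This controls $\delta w$, and hence $v$.
\item The $l\geqslant2$ part of (\ref{diff}), where $\Delta+2$ is invertible, controls $\nabla v_{l\geqslant2}$. The gradient of the $l\leqslant1$ part is bounded in norm by $C\|v\|$. This controls $\nabla v$, and hence $\nabla\delta w$.
\item The $l=0$ part of (\ref{diff}) controls $\delta m'$. Since $\delta m(r_*)=0$, Hardy's inequality gives $\|\delta q\|\leqslant2\|\delta m'\|$.
\end{enumerate}
All of $\delta\xi$ is now controlled, so for small $\varepsilon$ we have $\|\delta\xi\|^2\leqslant C(\mathcal Q+\mathcal M)$. Inserting this in (\ref{almost}), we conclude that
\begin{equation}\label{final}
E-E_K(A,J)\;\geqslant\;c\,\|\delta\xi\|^2+c\iint r^2\big(\mu+|s|^2\big)\,\dd\sigma\,\dd r .
\end{equation}
This proves the inequality in (I). If equality holds, then $\delta\xi=0$ and $s=0$. Thus $g=g_0$ and $N=N_0$, and so $k=\hat k=k_0$. The proof of (I) is complete.

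\section*{\large\textsf{4. The Spin Limit for Dynamical Horizons}}

Over-spinning concerns rapid rotation, which (I) does not cover. We now drop smallness and maximality, and assume axisymmetry of the horizon instead.

Let $\Sigma$ be a marginally outer trapped sphere of area $A=4\pi r_*^2$, in a spacetime with cosmological constant $-3$ whose matter obeys the dominant energy condition. Suppose that its metric and its normal connection one-form $\varpi$ are invariant under a rotation $\partial_\phi$ of period $2\pi$. Its angular momentum is $J_\Sigma=\frac1{8\pi}\oint\varpi(\partial_\phi)\,\dd A$, which is the Komar integral if the spacetime is axisymmetric. We call $\Sigma$ \emph{stable} if some nowhere vanishing outward spacelike variation does not decrease its outgoing null expansion, to first order, at any point \cite{AMS}.

\medskip\noindent
\textbf{(II)} \emph{If $\Sigma$ is stable, then}
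\begin{equation}\label{AJ}
|J_\Sigma|\leqslant\frac A{8\pi}\sqrt{\Big(1+\frac A{4\pi}\Big)\Big(1+\frac{3A}{4\pi}\Big)} .
\end{equation}
\emph{Equality holds if and only if the metric of $\Sigma$ and the function $\varpi(\partial_\phi)$ are those of an extremal AdS-Kerr horizon.}
\medskip

The first step is that of \cite{JRD}. In this section derivatives and the curvature $K_\Sigma$ refer to the induced metric. By the variation formula of \cite{AMS}, stability and the energy condition give a function $\psi>0$ with
\[
-\Delta\psi+2\varpi\cdot\nabla\psi+\big(K_\Sigma+3+\dv\varpi-|\varpi|^2\big)\psi\geqslant0 .
\]
Averaging over the rotation makes $\psi$ invariant. With $V=\varpi-\dd\log\psi$, the inequality becomes
\[
\mathcal S:=\dv V-|V|^2+K_\Sigma+3\geqslant0 .
\]
So for any invariant function $\alpha$,
\begin{equation}\label{stab}
0\leqslant\oint\alpha^2\mathcal S\,\dd A=\oint\Big[|\dd\alpha|^2+(K_\Sigma+3)\alpha^2-|\dd\alpha+\alpha V|^2\Big]\dd A .
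\end{equation}

Write the metric as $r_*^2(\dd x^2/P+P\,\dd\phi^2)$ with $-1\leqslant x\leqslant1$, and let a prime now denote $\dd/\dd x$. Smoothness requires $P(\pm1)=0$ and $P'(\pm1)=\mp2$. With $W=\varpi(\partial_\phi)=V(\partial_\phi)$, we have
\[
K_\Sigma=-\frac{P''}{2r_*^2},\qquad J_\Sigma=\frac{r_*^2}4\int_{-1}^1W\,\dd x .
\]
In (\ref{stab}), keep only the $\phi$ component of the last square, and integrate the curvature term by parts twice. The result is
\[
\int_{-1}^1\Big(P\alpha\alpha''+\frac{W^2\alpha^2}P\Big)\dd x\leqslant\alpha(1)^2+\alpha(-1)^2+3r_*^2\int_{-1}^1\alpha^2\,\dd x .
\]
No derivative of $P$ remains, so we can avoid the variational problem solved in \cite{GRS}. Choose $\alpha=\sqrt{1+b^2x^2}$ with $b>0$, for which $\alpha\alpha''=b^2/\alpha^2$. The integrand on the left is then at least $2b|W|$, whatever $P$ may be. Hence
\[
\frac{4b|J_\Sigma|}{r_*^2}\leqslant(1+3r_*^2)+b^2(1+r_*^2).
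\]
Taking $b^2=(1+3r_*^2)/(1+r_*^2)$ gives (\ref{AJ}).

If equality holds, then $W=\pm bP/\alpha^2$ with a fixed sign, $V_x=-\alpha'/\alpha$, and $\mathcal S=0$. The last equation becomes
\[
\tfrac12P''+\frac{(P\alpha')'}\alpha+\frac{b^2P}{\alpha^4}=3r_*^2 .
\]
This linear equation is regular on $[-1,1]$, so the conditions $P(-1)=0$ and $P'(-1)=2$ determine $P$. For each area there is thus at most one equality case, up to the sense of rotation. The extremal AdS-Kerr horizon of that area is one: sections of a degenerate Killing horizon are marginally stable \cite{Mars}, and (\ref{slope}) vanishes for it. This proves (II).

\section*{\large\textsf{5. Conclusion: The Entropy Cost of Rotation}}

The decrease of area found in \cite{MO} extends beyond the AdS-Kerr family. For the data in (I) with $J\neq0$,
\[
A\leqslant A_K(E,J)<A_K(E,0).
\]
Our leaves have $H>0$ outside the horizon, so $A$ is also the least area of any surface enclosing it. For these data, therefore, (I) strictly improves the bounds of \cite{Amb,OA1}, and no better bound in terms of $E$ and $J$ is possible. The estimate (\ref{final}) adds that any excess mass controls both the matter content and the distance from AdS-Kerr.

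The negative cosmological constant is what allows us to dispense with axisymmetry. We needed $|\beta|<N$, which says that the Killing field generating the horizon is timelike throughout the exterior \cite{HR}. This fails for every rotating asymptotically flat Kerr black hole. It also fails in AdS when $\Omega>1$. Such black holes are superradiantly unstable \cite{GHIW}, and non-axisymmetric solutions with more area than AdS-Kerr have been found numerically \cite{DSW}. Some restriction on the rotation is therefore to be expected.

Both results have limits. Statement (I) is local, with a neighbourhood that we have not made explicit, and it assumes a maximal slice with minimal boundary. We conjecture that it holds near every AdS-Kerr black hole with $\Omega<1$. Statement (II) shows that a stable axisymmetric horizon, however it was formed, has the area and angular momentum of the event horizon of some AdS-Kerr black hole. It does not show that such a horizon must persist, and so it does not prove cosmic censorship.

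\end{document}
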